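\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bv}{{\bf v}}
\newcommand{\bs}{\widehat{\boldsymbol\sigma}}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cav}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}
\begin{document}

\title{Convergence of the Green-Kubo Expressions for a Granular Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Green-Kubo expressions for a dilute gas of inelastic hard spheres define
transport coefficients only if their time integrals converge. This has been
known only in an unspecified neighborhood of the elastic limit. Here the
integral for the shear viscosity in three dimensions is proved to converge,
at an explicit exponential rate, for every restitution coefficient
$0<\alpha<1$. The integrals for the two heat flux coefficients are proved to
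converge for $\alpha\geq 0.9$, by mapping the vector part of the linearized
dynamics exactly onto a Markov jump process for the speed. No expansion about
the elastic limit and no approximation to the homogeneous cooling state is
used.
\end{abstract}

\keywords{Granular flow; kinetic theory; Green-Kubo; spectral gap}
\maketitle

\section{Introduction}

A Green-Kubo (GK) expression gives a transport coefficient as the time
integral of a correlation function. It rests on a dynamical hypothesis: the
integrand must decay, so that the coefficient loses its memory of the initial
state. For a dilute gas of elastic hard spheres this hypothesis is a theorem.
The linearized Boltzmann operator is self-adjoint and has a spectral gap, for
which explicit bounds are available \cite{BM}.

The corresponding expressions for a granular gas were obtained from the
inelastic Boltzmann equation by Dufty and Brey \cite{DB}. They represent the
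Chapman-Enskog coefficients \cite{BDKS} through correlation functions in the
homogeneous cooling state (HCS), multiplied by exponential factors due to the
cooling. These expressions have since been evaluated by simulation
\cite{sim} and extended formally to arbitrary density \cite{DBB}. The decay
of the integrands, however, is asserted in Ref.~\cite{DB} without proof. The
generator is not self-adjoint, the HCS distribution is not known explicitly,
and some hydrodynamic modes grow in the scaled variables \cite{modes}. The
hypothesis can actually fail: for the inelastic Maxwell model in three
dimensions, the GK integral for the thermal conductivity diverges when the
restitution coefficient $\alpha$ is at most $1/9$ \cite{IMM}.

The rigorous results for hard spheres are perturbative. Mischler and Mouhot
\cite{MM3} obtained a spectral gap for $\alpha\geq\alpha_*$, where
$\alpha_*$ is close to $1$ and is constructive but not evaluated. Alonso,
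Lods, and Tristani \cite{ALT} derived hydrodynamic equations in a limit where
$1-\alpha$ vanishes with the Knudsen number. These works do not decide the
convergence of the GK integrals at any specified $\alpha<1$.

The present work gives a nonperturbative treatment in three dimensions. Let
$\tau$ be the mean number of collisions per particle. It is shown that the GK
integrand for the shear viscosity is $O(e^{-\tau/400})$ for \emph{every}
$0<\alpha<1$, and that the integrands for the two heat flux coefficients are
$O(e^{-\tau/600})$ for $0.9\leq\alpha<1$. The precise statements are
Eqs.~(\ref{R1}) and (\ref{R2}). The method is to use the stationarity of the
HCS to remove the cooling term from a suitable quadratic form. What remains
can be bounded at fixed speeds of the colliding pair, where the unknown
distribution does not appear.

\section{Boltzmann equation and cooling state}

Consider smooth spheres of mass $m$ and diameter $\sigma$ at density $n$ and
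temperature $T$. Velocities are measured in units of $v_0=(2T/m)^{1/2}$, and
time by $ds=v_0dt/\ell$ with $\ell=(\pi n\sigma^2)^{-1}$. Define
\begin{equation}
\beta=\frac{1+\alpha}{2},\qquad \ep=1-\beta=\frac{1-\alpha}{2}.
\end{equation}
For a pair with velocities $\bv,\bv_1$, let $r,r_1$ be the speeds and $x,x_1$
the components along the line of centers $\bs$. Put ${\bf g}=\bv-\bv_1$ and
$w=x-x_1$. A collision changes only the normal components,
\begin{equation}
x'=\ep x+\beta x_1,\qquad x_1'=\beta x+\ep x_1,\qquad
r^2-r'^2=\beta(x^2-x_1^2)+\beta\ep w^2. \label{rule}
\end{equation}
Primes and the subscript $1$ on a function indicate its argument.

The scaled HCS distribution $G$ and cooling rate $\zeta$ obey
\begin{equation}
\frac{\zeta}{2}\nabla\cdot(\bv G)=J^{+}-\nu G,\qquad
\nu(r)=\int d\bv_1\,G_1|{\bf g}|, \label{hcs}
\end{equation}
where $\nabla=\partial/\partial\bv$ and $J^+$ is the gain part of the
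collision integral. Write $\av{X}=\int d\bv\,GX$ and $m_k=\av{r^k}$, with
$m_0=1$ and $m_2=3/2$. For every $0<\alpha<1$, Eq.~(\ref{hcs}) has an
isotropic, strictly positive, smooth solution that decreases with all its
derivatives faster than any power (Ref.~\cite{MM2}, Theorem 1.1; see also
Ref.~\cite{MM3}, Sec.~1.2). In the following $G$ is \emph{any} such solution.
Uniqueness is not needed.

Observables evolve as $X(s)=e^{s{\cal L}}X$, with
\begin{equation}
{\cal L}X=\frac{\zeta}{2}\bv\cdot\nabla X+\frac{1}{2\pi}\int d\bv_1\,G_1
\int d\bs\,|w|\,(X'+X_1'-X-X_1). \label{L}
\end{equation}
The fluxes are $D_{ij}=v_iv_j-r^2\delta_{ij}/3$ and ${\bf S}=(r^2-5/2)\bv$.
The GK expressions of Ref.~\cite{DB} for the shear viscosity $\eta$, and for
the coefficients $\kappa$ and $\mu$ of the temperature and density gradients
in the heat flux, are
\begin{align}
\eta&=\frac{nm\ell v_0}{5}\int_0^s ds'\,C_2(s')e^{-\zeta s'/2},\qquad
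\kappa=\frac{n\ell v_0}{3}\int_0^s ds'\,C_3(s')e^{\zeta s'/2},\nonumber\\
\mu&=\frac{2T\kappa}{n}+\frac{m\ell v_0^3}{3}\int_0^s ds'\,
\{C_1(s')-C_3(s')\}. \label{GK}
\end{align}
Here $C_2=\av{D_{ij}(s)\Phi_{2,ij}}$ and
$C_{1,3}=\av{{\bf S}(s)\cdot{\bf\Phi}_{1,3}}$, with
\begin{gather}
{\bf\Phi}_1=\tfrac12\bv+\tfrac14\nabla\ln G,\qquad
\Phi_{2,ij}=-\frac{D_{ij}}{2r}\,\partial_r\ln G,\nonumber\\
{\bf\Phi}_3=\tfrac12\nabla\ln G-\tfrac12\bv\,(3+r\partial_r\ln G).
\label{Phi}
\end{gather}
The Appendix shows that $D_{ij}(s)$, ${\bf S}(s)$, and their first two
derivatives are polynomially bounded on finite time intervals. It also shows
that $\av{r^k|\nabla\ln G|^2}$ is finite for all $k\geq0$. These facts
justify the differentiations and integrations by parts below.

Two collisional averages will be used. The first, $[f]$, is the average of
$2|w|f$ over the directions of $\bv$, $\bv_1$, and $\bs$ at fixed speeds.
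Square brackets around a function always have this meaning. A component of a
randomly oriented vector is uniformly distributed in three dimensions, so for
functions of the speeds and normal components
\begin{equation}
[f]=\frac{1}{2rr_1}\int_{-r}^{r}dx\int_{-r_1}^{r_1}dx_1\,|w|f. \label{br}
\end{equation}
The second is $\cav{f}=\int d\bv\,d\bv_1\,GG_1[f]$. The mean collision
frequency is $\bar\nu=\cav{1}$, and $\tau=\bar\nu s$. Let an overbar on a
function of ${\bf g}$ denote its average over directions, and let $r_>$ and
$r_<$ be the larger and smaller speeds. Integrating first over $\bs$ gives
\begin{gather}
\nu_p\equiv[1]=\overline{|{\bf g}|}=r_>+\frac{r_<^2}{3r_>}
\leq(r^2+r_1^2)^{1/2},\nonumber\\
[x^2-x_1^2]=\tfrac12\nu_p(r^2-r_1^2),\qquad
[w^2]=\tfrac12\overline{|{\bf g}|^3}\geq\tfrac12\nu_p(r^2+r_1^2).
\label{pair}
\end{gather}
In particular $\nu(r)\geq m_1\geq\bar\nu/2$.

The weak form of Eq.~(\ref{hcs}) is
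\begin{equation}
\frac{\zeta}{2}\av{\bv\cdot\nabla X}+\cav{X'-X}=0. \label{stat}
\end{equation}
The choice $X=r^2$ gives $\zeta=\beta\ep u$ with $u=\cav{w^2}/m_2$. This $u$
is the ratio of the third to the second moment of $|{\bf g}|$, so
$u^2\geq2m_2$. Equation (\ref{pair}) also gives $u\geq m_3/m_2$, and
$m_2^2\leq m_1m_3$. Thus
\begin{equation}
\zeta=\beta\ep u,\qquad m_2\leq u^2/2,\qquad m_3/m_1\leq u^2. \label{u}
\end{equation}
The choice $X=\ln G$ gives $3\zeta=\cav{\ln(G'G_1'/GG_1)}$. A collision
multiplies both $|w|$ and $d\bv\,d\bv_1$ by $\alpha$, so
$\cav{G'G_1'/GG_1}=\bar\nu/\alpha^2$. By Jensen's inequality,
\begin{equation}
\zeta\leq\frac{\bar\nu}{3}\ln\frac{1}{\alpha^2}. \label{ent}
\end{equation}
This is a variant of the entropy balance of Gamba, Panferov, and Villani
\cite{GPV}.

\section{Shear viscosity}

In this section $0<\ep<1/2$ is arbitrary. By rotational invariance, the
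tensor $\phi_{ij}=D_{ij}(s)$ has the form $b(r,s)D_{ij}(\bv)$. The scalar
product of tensors is normalized as
$\phi\cdot\psi=\frac32\phi_{ij}\psi_{ij}$, so that $|\phi|^2=b^2r^4$.
Introduce the norm
\begin{equation}
\|\phi\|^2=\av{|\phi|^2/\omega},\qquad \omega=r^2+r_0^2,\qquad
r_0^2=\frac{u^2}{\beta\ep}.
\end{equation}
Its time derivative follows from Eq.~(\ref{L}). Eliminate the velocity
derivative by Eq.~(\ref{stat}) with $X=|\phi|^2/\omega$, and interchange the
particles in the term containing $\phi_1'-\phi_1$. The result is
\begin{equation}
\Big(\zeta-\frac{d}{ds}\Big)\|\phi\|^2
=\zeta r_0^2\av{\frac{|\phi|^2}{\omega^2}}
+\cav{\frac{|\phi'|^2}{\omega'}+\frac{|\phi|^2-2\phi\cdot\phi'}{\omega}
-\frac{2\phi_1\cdot(\phi'-\phi)}{\omega_1}}. \label{energy}
\end{equation}

Now decompose each tensor into its component $f$ along the unit tensor
$D_{ij}(\bs)$ and an orthogonal remainder $\phi^\perp$. With $p=x/r$, the
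axial component is $f=br^2P_2$, where $P_2=(3p^2-1)/2$. A rotation of $\bv_1$
about $\bs$ leaves $w$, $\omega_1$, and $\bv'$ unchanged. Averaging over
these rotations removes $\phi_1^\perp$ from the last term of
Eq.~(\ref{energy}).

With $h=f/\omega$, the axial terms are
\begin{equation}
\frac{f'^2}{\omega'}-2f'(h+h_1)+\omega h^2+2\omega hh_1
\geq(\omega-\omega')(h^2+2hh_1)-\omega'h_1^2 .
\end{equation}
By the symmetry between the particles and Eq.~(\ref{rule}), the collisional
average of the right side is
\begin{equation}
\cav{(\omega-\omega'-\omega_1')h^2}+2\beta\ep\cav{w^2hh_1}. \label{axial}
\end{equation}
The second term is nonnegative. To see this, fix $\bs$ and let $H(x)$ be the
integral of $Gh$ over the transverse components of $\bv$. It is even and has
zero integral, so $H=d^2Z/dx^2$ with $Z$ rapidly decreasing. Then
\begin{equation}
\cav{w^2hh_1}=2\int dx\,dx_1\,|x-x_1|^3H(x)H(x_1)=24\int dx\,Z^2\geq0.
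\end{equation}

For the remaining terms, note that $\bv$ and $\bv'$ have the same transverse
part, of length $r_\perp$. Therefore $\phi^\perp$ and $\phi'^\perp$ lie in a
common plane, where their orthonormal coordinates are
$\frac{\sqrt3}{2}br_\perp(2x,r_\perp)$ and
$\frac{\sqrt3}{2}b'r_\perp(2x',r_\perp)$. The squared component of
$\phi^\perp$ orthogonal to $(2x',r_\perp)$ is $\Sigma|\phi|^2$, with
\begin{equation}
\Sigma=\frac{3\beta^2w^2(1-p^2)^2}{Y},\qquad Y=4x'^2+r_\perp^2 .
\end{equation}
Minimization over $b'$ gives
\begin{equation}
\frac{|\phi'^\perp|^2}{\omega'}
+\frac{|\phi^\perp|^2-2\phi^\perp\cdot\phi'^\perp}{\omega}
\geq\frac{(\omega-\omega')|\phi^\perp|^2+\omega'\Sigma|\phi|^2}{\omega^2}.
\end{equation}
Together with Eq.~(\ref{axial}), this leads to
\begin{gather}
\Big(\zeta-\frac{d}{ds}\Big)\|\phi\|^2\geq
\av{\Psi\frac{|\phi|^2}{\omega^2}},\nonumber\\
\Psi(r)=\zeta r_0^2+\int d\bv_1\,G_1
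\big[r^2-r'^2+\omega'\Sigma-\omega_1'P_2^2\big]. \label{Psi}
\end{gather}
The function $\Psi$ no longer depends on $\phi$. It remains to show that it
is positive.

The weight of $p$ in Eq.~(\ref{br}) is proportional to $\int dx_1|rp-x_1|$.
It is even, and its ratio to $|p|$ does not increase with $|p|$. Hence, if a
function $a(t)$ on $0<t<1$ crosses its mean value only once, from below, then
$[a(p^2)]\leq\nu_p\int_0^1a\,dt$. In particular,
\begin{equation}
[p^2]\leq\tfrac12\nu_p,\qquad [P_2^2]\leq\tfrac14\nu_p,\qquad
[p^2P_2^2]\leq\tfrac{3}{16}\nu_p. \label{cross}
\end{equation}
At fixed $x$, the mean of $xx_1$ with weight $|w|$ is nonpositive. The mean
of $x_1^2$ is at least $r_1^2/3$, because the even part of the weight is
$\max(|x|,|x_1|)$. Since
$r_1'^2=r_1^2-(1-\ep^2)x_1^2+\beta^2x^2+2\beta\ep xx_1$, it follows that
\begin{equation}
[r_1'^2P_2^2]\leq\nu_p\Big(\frac{3\beta^2}{16}r^2
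+\frac{2+\ep^2}{12}r_1^2\Big).
\end{equation}
Equations (\ref{rule}), (\ref{pair}), and (\ref{cross}), with
$Y=r^2+3x^2-4(r^2-r'^2)$, give
\begin{equation}
[r^2-r'^2]\geq\tfrac12\nu_p\{(1-\ep^2)r^2-\beta^2r_1^2\},\qquad
[Y]\leq2\nu_p\{(\tfrac14+\ep^2)r^2+\beta^2r_1^2\}.
\end{equation}
Direct integration gives
$j\equiv[\,|w|(1-p^2)]=\frac49(r_1^2+\frac35r^2)$. The Schwarz inequality and
$r'^2\geq Y/4$ now imply
\begin{equation}
[\Sigma]\geq\frac{3\beta^2j^2}{[Y]}\geq\frac{5}{18}\beta^2(1-\ep^2)\nu_p,
\qquad
[r'^2\Sigma]\geq\frac{3\beta^2j^2}{4\nu_p}\geq\frac{4}{27}\beta^2r_1^2\nu_p .
\label{Sig}
\end{equation}
The last step in each chain uses $\nu_p^2\leq r^2+r_1^2$ and, with
$t=r^2/r_1^2$, the termwise inequalities
\[
\tfrac{16}{15}(1+\tfrac35t)^2\geq1+\tfrac54t+\tfrac38t^2\geq
(1-\ep^2)(1+t)\{\beta^2+(\tfrac14+\ep^2)t\},\qquad (1+\tfrac35t)^2\geq1+t .
\]

Collect Eqs.~(\ref{cross})--(\ref{Sig}), noting that
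$\frac12(1-\ep^2)-\frac{3}{16}\beta^2\geq\frac{5}{16}$. The bracket in
Eq.~(\ref{Psi}) is at least
$\nu_p(a_0r_0^2+\frac{5}{16}r^2-a_1r_1^2)$, where
\begin{equation}
a_0=\frac{5}{18}\beta^2(1-\ep^2)-\frac14,\qquad
a_1=\frac{19}{54}\beta^2+\frac{2+\ep^2}{12}.
\end{equation}
The ratio $\nu_p/r_1$ does not increase with $r_1$. Chebyshev's integral
inequality and Eq.~(\ref{u}) therefore give
$\int d\bv_1G_1\nu_pr_1^2\leq\nu m_3/m_1\leq\nu u^2$. Also,
$\nu^2\leq r^2+m_2$, so
\begin{equation}
\frac{\zeta r_0^2}{\nu}\geq\frac{u^3}{(r^2+u^2/2)^{1/2}}
\geq\frac{10}{9}u^2-\frac{3}{10}r^2 .
\end{equation}
Here the inequality of the arithmetic and geometric means has been used in
the form $t^{-1/2}+\frac{3}{10}t\geq3(3/40)^{1/3}>\frac{10}{9}+\frac{3}{20}$.
Consequently
\begin{equation}
\frac{\Psi}{\nu}\geq\Big\{a_0+\beta\ep\Big(\frac{10}{9}-a_1\Big)\Big\}r_0^2
+\frac{r^2}{80}.
\end{equation}
The coefficient of $r_0^2$, multiplied by $108$, is
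\[
3+4\ep+12\ep^2-63\ep^3+17\ep^4=\tfrac{19}{16}
+(1-2\ep)\big(\tfrac{29}{16}+\tfrac{61}{8}\ep+\tfrac{109}{4}\ep^2
-\tfrac{17}{2}\ep^3\big)\geq\tfrac{19}{16}.
\]
Thus $\Psi\geq\nu\omega/100\geq\bar\nu\omega/200$. Integration of
Eq.~(\ref{Psi}) and the Schwarz inequality give the first main result,
\begin{equation}
|C_2(s)|\,e^{-\zeta s/2}\leq\tfrac23\|D\|\av{\omega|\Phi_2|^2}^{1/2}
e^{-\bar\nu s/400},\qquad 0<\alpha<1. \label{R1}
\end{equation}
The prefactor is finite. Hence the GK integral for the shear viscosity
converges absolutely at every degree of inelasticity.

\section{Jump process for the heat flux}

The vector case needs a different argument, since
${\cal L}\bv=\frac12\zeta\bv$ is a growing mode with the same symmetry as the
heat flux. Write ${\bf S}(s)=e^{\zeta s/2}b(r,s)\bv$, with a new function
$b$, and take the divergence as the variable:
\begin{equation}
\chi=\nabla\cdot(b\bv),\qquad b(r)=r^{-3}\int_0^rdy\,y^2\chi(y),\qquad
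\chi|_{s=0}=5r^2-\tfrac{15}{2}. \label{chi}
\end{equation}
The growing mode corresponds to constant $\chi$.

Define ${\bf t}(\bv,\bv_1)=(2\pi)^{-1}\int d\bs\,|w|(b'\bv'-b\bv)$. The
collision term of Eq.~(\ref{L}) is the average of
${\bf t}(\bv,\bv_1)+{\bf t}(\bv_1,\bv)$ with weight $G_1$. By Galilean
invariance, the directional average of $(\nabla+\nabla_1)\cdot{\bf t}$ is
$[\chi'-\chi]$. At fixed $\bs$, the integrand of ${\bf t}$ depends on $\bv_1$
only through $x_1$. The directional average of $\nabla_1\cdot{\bf t}$ is
therefore the integral of a derivative with respect to $x_1$. The two end
points contribute equally, giving
\begin{equation}
I(r,r_1)=\frac{1}{rr_1}\int_{-r}^{r}dx\,|r_1-x|\,(x'b'-xb)\Big|_{x_1=r_1}.
\end{equation}
Hence $\chi$ obeys the exact equation
\begin{equation}
\partial_s\chi={\cal M}\chi\equiv\frac{\zeta}{2}r\partial_r\chi
+\int d\bv_1\,G_1\big\{[\chi'-\chi]-I(r,r_1)+I(r_1,r)\big\}. \label{M}
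\end{equation}
Momentum conservation implies that the expression in braces vanishes for
constant $\chi$. Equation (\ref{stat}) and the antisymmetry of the last two
terms imply $\av{{\cal M}\chi}=0$ for any $\chi$.

Define kernels $k$ and $F$ by $[\chi']=\int dy\,y^2k\,\chi(y)$ and
$I=\int dy\,y^2F\chi(y)$. Then
\begin{gather}
{\cal M}\chi=\frac{\zeta}{2}r\partial_r\chi+\int d\bv_1\,G_1\int_0^\infty
dy\,y^2q(y;r,r_1)\{\chi(y)-\chi(r)\},\nonumber\\
q(y;r,r_1)=k(y;r,r_1)-F(y;r,r_1)+F(y;r_1,r). \label{q}
\end{gather}
If $q\geq0$, this is the generator of a Markov process for the speed whose
stationary law is the HCS.

The kernels are elementary. For $x_1=r_1$, let $E(x)=r^2-x^2+x'^2$ be the
final squared speed. With $\lambda=1/(1+\ep)$ and $\xi=x-\ep\lambda r_1$,
\begin{equation}
E=r^2+\beta\lambda r_1^2-(1-\ep^2)\xi^2,\qquad
(r_1-x)x'=\lambda^2r_1^2-\beta\lambda r_1\xi-\ep\xi^2. \label{xi}
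\end{equation}
By Eq.~(\ref{chi}), with $\Theta$ the step function,
\begin{equation}
F=\frac{1}{rr_1}\int_{-r}^{r}dx\,|r_1-x|
\Big\{\frac{x'}{E^{3/2}}\Theta(E-y^2)-\frac{x}{r^3}\Theta(r-y)\Big\}.
\label{F}
\end{equation}
To find $k$, restrict Eq.~(\ref{br}) by symmetry to $z=\beta(x_1-x)>0$, and
change variables to $z$ and $y=r'=(r^2+2zx+z^2)^{1/2}$. This gives
\begin{equation}
k=\frac{l}{\beta^2rr_1y}, \label{k}
\end{equation}
where $l$ is the length of the set of $z$ for which $|x|\leq r$ and
$|x_1|\leq r_1$. These two conditions are
\begin{equation}
|y-r|\leq z\leq y+r,\qquad |z_+|\leq z\leq z_- . \label{int}
\end{equation}
Here $z_\pm=\beta(r_1-x_\pm)$, and $x_-<x_+$ are the roots of $E(x)=y^2$. If
there are no real roots, $l=0$. The roots satisfy
$z_++z_-=2\beta\lambda r_1$ and $z_+z_-=\beta\lambda(y^2-r^2)$. Moreover,
$|z_\pm|$ belongs to the first interval in (\ref{int}) exactly when
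$|x_\pm|\leq r$.

\section{Bounds on the transition rates}

From now on $\ep\leq1/20$, that is, $\alpha\geq0.9$. The kernels are
homogeneous of degree $-2$, so the two speeds can be taken as $1$ and
$\rho<1$. The subscripts $f$ and $s$ (fast and slow) refer to
$(r,r_1)=(1,\rho)$ and $(\rho,1)$. With $A=k-F$,
\begin{equation}
q_f=A_f+F_s,\qquad q_s=A_s+F_f .
\end{equation}
It will be shown that, for all $\rho$,
\begin{equation}
q_f,\,q_s\geq q_0(y)\equiv
\begin{cases}1.74,&0<y<0.75,\\ 1.39,&0.75<y<0.9,\\ 0,&y>0.9.\end{cases}
\label{minor}
\end{equation}
The decimal constants in this section are exact numbers used as bounds.

Consider first the fast particle. The values of $E^{1/2}$ at $x=1$ and $x=-1$
are $y_a=\beta\rho+\ep$ and $y_b=|\beta\rho-\ep|$. There are four ranges of
$y$.

(i) For $y>1$ both kernels vanish unless the roots are real. In that case
$|\xi|<\lambda\rho$ between the roots, and
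\[
k_f=\frac{x_+-x_-}{\beta\rho y},\qquad
F_f=\frac1\rho\int_{x_-}^{x_+}dx\,\frac{\lambda^2\rho^2-\ep\xi^2}{E^{3/2}} .
\]
Thus $0\leq F_f\leq k_f$. The numerator lies between $\beta\lambda^2\rho^2$
and $\lambda^2\rho^2$. At $y=1$ the integral of $E^{-3/2}$ is
$2\rho/(1+\ep+\beta\rho^2)$, so
$\beta\lambda^2\rho^2\leq F_f(1^+)\leq2\rho^2/(1+\rho^2)$.

(ii) For $y_a<y<1$ both roots are in $(-1,1)$, and $x_+>\rho$. Then
$k_f=2\lambda/(\beta y)$. The second term of Eq.~(\ref{F}) contributes
$1-\rho^2/3$, and Eq.~(\ref{xi}) gives $dF_f/dy=-2\lambda^2/y^2$. Therefore
\[
F_f=F_f(1^+)+1-\frac{\rho^2}{3}+2\lambda^2\Big(\frac1y-1\Big),
\]
\begin{equation}
A_f\geq A_0+\frac{4\ep\lambda^2}{\beta}\Big(\frac1y-1\Big),\qquad
A_0=\frac{\rho^2}{3}+\frac{1-\rho^2}{1+\rho^2}\geq\frac13. \label{A0}
\end{equation}

(iii) For $y_b<y<y_a$ only the root $x=x_-$ is in $(-1,1)$, and $l=z-1+y$
with $z=\beta(\rho-x)$. Use $x$ as the variable, and put $c=\ep-\beta\rho$,
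so that $x'=\ep(1+x)-c$. Differentiation gives
\[
y\frac{dy}{dx}=z-\beta x'>0,\qquad
\frac{dF_f}{dx}=-\frac{zx'}{\beta\rho y^3},\qquad
\frac{dA_f}{dx}=\frac{\ep zc-\beta(1-\ep z)(1+x)}{\beta^2\rho y^3}.
\]
If $c\leq0$, neither $F_f$ nor $A_f$ falls below its value at $y_a$. If
$c>0$, then $z<1$, $y_b=c$, and $y_a<2\ep$. The last two derivatives can then
be positive only where $x'<0$, and there $z\leq y\,dy/dx$. Hence
$dF_f/dy\leq c/(\beta\rho y^2)$ and $dA_f/dy\leq\ep c/(\beta^2\rho y^2)$. As
$y$ decreases from $y_a$ to $y_b$, $F_f$ drops by at most $2/y_a$, and $A_f$
by at most $2\ep/(\beta y_a)$. The latter is smaller than the excess over
$A_0$ in Eq.~(\ref{A0}) at $y=y_a$.

(iv) For $y<y_b$ the function $F_f$ is constant. So is $k_f$, since $l$ is
continuous and equals either $0$ or $2y$.

In summary, $A_f,F_f\geq0$ for $y>1$, while for $y<1$
\begin{equation}
A_f\geq A_0,\qquad
F_f\geq1+0.52\rho^2+1.8\Big(\frac{1}{\max(y,y_a)}-1\Big). \label{fast}
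\end{equation}
There is one exceptional case, $c>0$ with $y<y_a<0.1$. There $2/y_a$ must be
subtracted from the bound on $F_f$.

Next consider the slow particle. Now $x'>0$, and $E^{1/2}=\beta\pm\ep\rho$ at
$x=\pm\rho$. Equation (\ref{F}) gives
\begin{equation}
0\leq F_s\leq F_0+\frac{2}{3\rho}\Theta(\rho-y),\qquad
F_0=\frac1\rho\int_{-\rho}^{\rho}dx\,\frac{(1-x)x'}{E^{3/2}}. \label{Fs}
\end{equation}
The upper bound is attained for $y<\beta-\ep\rho$, a range that includes all
$y<0.9$. In that range $z_->y+\rho$ and $|z_+|<|y-\rho|$, so
\begin{equation}
k_s=\frac{2}{\beta^2\max(y,\rho)}. \label{ks}
\end{equation}
Let $\Delta=\beta^2-\ep^2\rho^2$ and $\Gamma=\beta+(1+\ep)\rho^2$. The
integrals of $E^{-3/2}$ and $\xi E^{-3/2}$ over $|x|<\rho$ are
$2\rho/(\Delta\Gamma)$ and $-2\ep\lambda\rho/(\beta\Delta)$. Thus
\[
F_0=\frac{2\lambda^2}{\Delta\Gamma}+\frac{2\ep\lambda^2}{\Delta}
-\frac{\ep}{\rho}\int_{-\rho}^{\rho}dx\,\frac{\xi^2}{E^{3/2}} .
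\]
The third term is no larger in magnitude than the second. Indeed,
$|\xi|\leq\rho+\ep\lambda$, and
$\Gamma-(\rho/\lambda+\ep)^2\geq1-4\ep-4\ep^2>0$. Using
$1\leq\lambda^2/\Delta\leq1.01$ and
$\beta(1+\rho^2)\leq\Gamma\leq1+\rho^2$, one finds
\begin{equation}
\frac{2}{1+\rho^2}\leq F_0\leq\frac{2.02}{\beta^2}\,
\frac{1+\ep\rho^2}{1+\rho^2}\leq\frac{2}{\beta^2}(1.01-0.47\rho^2).
\label{F0}
\end{equation}

The bound (\ref{minor}) on $q_f$ now follows. Both $A_f$ and $F_s$ are
nonnegative, and for $y<0.9$
\[
q_f\geq\Big(\frac{\rho^2}{3}-1+\frac{4}{1+\rho^2}\Big)
+\frac{2}{3\rho}\Theta(\rho-y).
\]
The term in parentheses decreases with $\rho$. It exceeds $1.74$ at
$\rho=0.75$, exceeds $1.47$ at $\rho=0.9$, and equals $4/3$ at $\rho=1$. This
proves the bound for $\rho<y$, and gives $q_f\geq2$ for $\rho>y$.

For $q_s$ with $y<0.9$, Eqs.~(\ref{Fs})--(\ref{F0}) give
\[
A_s\geq2\Big(\frac{1}{\max(y,\rho)}-1.01+0.47\rho^2\Big)
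-\frac{2}{3\rho}\Theta(\rho-y),
\]
which is to be added to the bound (\ref{fast}) on $F_f$. In the exceptional
case $\max(y,\rho)\leq y_a<0.1$, and $q_s\geq1.13/y_a-2.82>8$. Otherwise, for
$y>\rho$,
\[
q_s\geq2\Big(\frac1y-1.01\Big)+1+1.8\Big(\frac{1}{0.95y+0.05}-1\Big).
\]
This decreases with $y$, and exceeds $2$ at $y=0.75$ and $1.39$ at $y=0.9$.
For $y<\rho$, use $1/y_a-1\geq\beta(1-\rho)$ to obtain
\[
q_s\geq\frac{4}{3\rho}+0.68-1.7\rho+1.46\rho^2>1.77 .
\]
The last step holds because the function is convex and has negative slope at
$\rho=1$.

It remains to check that $q_s\geq0$ for $y>0.9$. There $F_f\geq\Theta(1-y)$.
If $y<\beta-\ep\rho$, Eqs.~(\ref{Fs})--(\ref{F0}) give $A_s>-1$, which
suffices. If $y>\max(\rho,\beta-\ep\rho)$, let ${\cal J}$ be the subinterval
of $|x|<\rho$ on which $E>y^2$. The values $z=\beta(1-x)$ with
$x\in{\cal J}$ satisfy (\ref{int}), so $l\geq\beta|{\cal J}|$. The midpoint
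of ${\cal J}$ is nonnegative and $x'\leq E^{1/2}$, so
$F_s\leq|{\cal J}|/(\rho y^2)$. Hence
\[
A_s\geq\frac{|{\cal J}|}{\rho y}\Big(\frac1\beta-\frac1y\Big),
\]
which is nonnegative for $y\geq\beta$ and exceeds $-1$ for $0.9<y<\beta$.
Finally, if $\beta-\ep\rho<y<\rho$, then $z_->2\beta\lambda>1.8$ and
$l=z_--\rho+y>1.7$. Thus $k_s>1.7$, while $F_s<2.2$ because $\rho>0.9$. Again
$A_s>-1$. This completes the proof of Eq.~(\ref{minor}).

\section{Heat flux coefficients}

The function $\chi$ has zero mean initially, and therefore at all times. Use
of $\av{{\cal M}\chi^2}=0$ with Eq.~(\ref{q}) gives the usual identity for a
jump process,
\begin{equation}
-\frac{d}{ds}\av{\chi^2}={\cal E}\equiv\int d\bv\,d\bv_1\,GG_1\int dy\,
y^2q(y;r,r_1)\{\chi(y)-\chi(r)\}^2 .
\end{equation}
Let $N(R)$ be the HCS probability that the speed is less than $R$. Order the
two speeds, and call the larger one $R$. Equation (\ref{minor}) implies
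\begin{equation}
{\cal E}\geq\int dN(R)\int dy\,\frac{y^2}{R^2}q_0\Big(\frac yR\Big)
\int_0^RdN(r)\Big(\{\chi(y)-\chi(r)\}^2+\{\chi(y)-\chi(R)\}^2\Big).
\label{E}
\end{equation}
Let $\tilde\chi(R)$ be the mean of $\chi$ over speeds below $R$, and define
\[
e(R)=\chi(R)-\tilde\chi(R),\qquad
V(R)=\int_0^RdN(r)\{\chi(r)-\tilde\chi(R)\}^2 .
\]
Differentiation gives $dV=e^2dN$, so $\av{\chi^2}=\int e^2dN$. This form of
the variance is known in statistics \cite{EJ}. Whatever the value of
$\chi(y)$, the innermost integral in Eq.~(\ref{E}) is at least
$V(R)+\frac12N(R)e(R)^2$. With $c_0=\int dy\,y^2q_0>0.384$, it follows that
\begin{equation}
{\cal E}\geq c_0\int dN(r)\,e(r)^2
\Big\{\int_r^\infty R\,dN(R)+\frac12rN(r)\Big\}.
\end{equation}
For any fixed $r$, assign to each particle its speed if that exceeds $r$, and
$2r/3$ otherwise. By Eq.~(\ref{pair}), the value of $\nu_p$ for a pair is at
most the sum of the two assigned values. Averaging gives
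$\bar\nu\leq2\int_r^\infty R\,dN+\frac43rN(r)$. The expression in braces is
therefore at least $3\bar\nu/8$, and
\begin{equation}
\av{\chi(s)^2}^{1/2}\leq\av{\chi(0)^2}^{1/2}e^{-0.072\,\bar\nu s}.
\label{gap}
\end{equation}

To return to the correlation functions, let $U(r)=\int_r^\infty dy\,yG(y)$.
Equation (\ref{Phi}) can be written as
$G{\bf\Phi}_1=\frac12\nabla(\frac12G-U)$ and
$G{\bf\Phi}_3=\frac12\nabla(G-r^2G+U)$. An integration by parts, with
$\av{\chi}=0$, gives
\begin{equation}
C_1=\tfrac12e^{\zeta s/2}\av{\chi(s)\,U/G},\qquad
C_3=\tfrac12e^{\zeta s/2}\av{\chi(s)\,(r^2-U/G)}. \label{C}
\end{equation}

It must be checked that $U/G$ has a finite second moment. Let
${\cal T}(r)=\int_r^\infty dy\,G(y)$. The previous section gives
$k_f+k_s=q_f+q_s\geq1/3$ for $y<1$. Since
$4\pi J^+(y)=\int d\bv\,d\bv_1GG_1k$, it follows that
$J^+(r)\geq N(r){\cal T}(r)/3$. Equation (\ref{hcs}) then implies
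$\partial_rG+B_1G\geq B_2{\cal T}/r$ for $r\geq1$, with positive constants
$B_i$. Integration from $r-1$ to $r$ gives ${\cal T}\leq B_3rG$ for $r\geq2$.
By the Schwarz inequality, $U^2/G\leq B_3r\int_r^\infty dy\,y^2G$, which
decreases faster than any power.

Equations (\ref{gap}), (\ref{C}), and (\ref{ent}) now give the second main
result. For $0.9\leq\alpha<1$ there is a finite constant $B$ such that
\begin{equation}
|C_{1,3}(s)|\,e^{\zeta s/2}\leq
B\exp\Big\{-\Big(0.072-\frac13\ln\frac{1}{\alpha^2}\Big)\bar\nu s\Big\}
\leq Be^{-\bar\nu s/600}. \label{R2}
\end{equation}
The last step uses $\frac13\ln(1/0.81)<0.0703$. The GK integrals for $\kappa$
and $\mu$ therefore converge absolutely throughout this range.

\section{Discussion}

Equations (\ref{R1}) and (\ref{R2}) show that the scaled coefficients in
Eq.~(\ref{GK}) approach finite limits exponentially fast in the number of
collisions. This holds for the viscosity at all $0<\alpha<1$, and for all
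three coefficients at $\alpha\geq0.9$. Several comments are in order.

\begin{itemize}
\item Only the isotropy, regularity, and stationarity of the HCS have been
used. The results hold for each such solution of Eq.~(\ref{hcs}), whether or
not it is unique or close to a Maxwellian.

\item The estimates apply to any solution of $\partial_sX={\cal L}X$ with the
same symmetry and regularity as the fluxes, and hence to eigenfunctions in
that class. For all $\alpha$, the eigenvalues with the symmetry of the stress
have real part at most $\zeta/2-\bar\nu/400$. They lie to the left of the
shear mode at $\zeta/2$. For $\alpha\geq0.9$, every vector mode other than
$\bv$ has real part at most $-\zeta/2-\bar\nu/600$. It lies to the left of
all the hydrodynamic eigenvalues $0,\pm\zeta/2$ of Ref.~\cite{modes}.

\item The velocity divergence removes the negative terms of the linearized
collision operator in the vector case. Equation (\ref{C}) expresses the heat
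flux correlations as stationary averages for a one-dimensional process, whose
rates have been shown to be nonnegative for $\alpha\geq0.9$.

\item The constants are far from optimal, mainly because the post-collisional
value of the observable has been treated as a free variable. The value $0.9$
is a limit of the estimates and does not indicate a physical threshold.
\end{itemize}

Some questions are not settled by this analysis. The convergence of $\kappa$
and $\mu$ for $\alpha<0.9$ remains open. It would follow from a gap of
${\cal M}$ larger than $\zeta$. The divergence for the Maxwell model
\cite{IMM} shows that a proof for all $\alpha$ must depend on the details of
the hard sphere collision rate. Also not treated are hard disks, the signs of
the limiting coefficients, and the isotropic and finite wavelength parts of
the spectrum. The last of these would be needed to pass from the existence of
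the transport coefficients to a full derivation of granular hydrodynamics.

\appendix
\section{Regularity}

Let $M(\bv)$ be the maximum norm of the Hessian of $G$ within unit distance
of $\bv$. Positivity of $G$ gives $0\leq G-t|\nabla G|+t^2M/2$ for
$0\leq t\leq1$. The choice $t^2=G/(G+M)$ yields
$|\nabla G|^2/G\leq\frac94(G+M)$, which decreases faster than any power. The
same is then true of $G\ln G$, of $|\nabla G|\ln G$, and, by
Eq.~(\ref{hcs}), of $J^+\ln G$. This justifies the choice $X=\ln G$ in
Eq.~(\ref{stat}), and shows that the prefactor in Eq.~(\ref{R1}) is finite.

The evolution of observables is constructed by the usual collision expansion.
Write ${\cal L}={\cal L}_0+{\cal K}$, where
${\cal L}_0=\frac12\zeta\bv\cdot\nabla-\nu$ has an explicit positive
propagator, and
\[
{\cal K}X=\int d\bv_1\,G_1|{\bf g}|\int\frac{d\widehat{\bf e}}{4\pi}
(X'+X_1'-X_1).
\]
In this representation $\widehat{\bf e}$ is a unit vector and
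$\bv'-\bv=\bv_1-\bv_1'=\frac12\beta(|{\bf g}|\widehat{\bf e}-{\bf g})$. Let
${\cal K}^+$ be the same operator with all signs positive, and put
$W=(1+r^2)^2$. Collisions do not increase the energy, so
$W'+W_1'\leq(2+r^2+r_1^2)^2$. Therefore $({\cal L}_0+{\cal K}^+)W\leq CW$ for
some constant $C$. For $|X|\leq W$, the expansion of $e^{s{\cal L}}X$ in
powers of ${\cal K}$ is dominated term by term by the expansion with
${\cal K}^+$ acting on $W$. By induction, the partial sums of the latter are
at most $e^{Cs}W$.

Now differentiate the recursion for the terms $i$ times, with $i\leq3$. The
matrices $\partial\bv'/\partial\bv$ and $\partial\bv_1'/\partial\bv$ have
norm at most one. The highest derivatives are thus dominated by
${\cal L}_0+{\cal K}^++i\zeta/2$. The other terms contain lower derivatives
with coefficients $O(1+|{\bf g}|^{-2})$. After integration with $G_1$, they
map $W$ into a function bounded by a multiple of $W$. By induction on $i$,
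the differentiated series for $X=D_{ij}$ or ${\bf S}$ are bounded by a
multiple of $W$ on finite time intervals. The series therefore converges
locally uniformly together with its first two derivatives, which is the
regularity used in the text.

\end{document}
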